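\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Id}{\operatorname{Id}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}\operatorname{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\wa}{\mathsf{a}}
\newcommand{\wb}{\mathsf{b}}

\title{Cocycles Measurably Conjugate into a Closed Subgroup}
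\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the closed subgroups $G\subset\GL(d,\R)$ such that every H\"older cocycle over a subshift of finite type that is measurably conjugate into $G$ is H\"older conjugate into $G$. The algebraic ones are those that contain $\SL(d,\R)$ and those that preserve a conformal structure. In particular the property fails for unipotent groups, contrary to a theorem stated by DeWitt. For cocycles with one Lyapunov exponent, it holds for every $G$ when the growth rate of the distortion is less than twice the fiber bunching bound. The factor two is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a measurable change of frame puts a H\"older cocycle into a closed group $G$. We determine the groups $G$ for which a H\"older change of frame always does the same. For cocycles with one Lyapunov exponent, we also find the sharp growth condition under which this holds for every $G$.

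Throughout, $\sigma\colon\Sigma\to\Sigma$ is an infinite transitive subshift of finite type, and $\mu$ is a fully supported ergodic measure with local product structure. A function $u\colon\Sigma\to\GL(d,\R)$ \emph{conjugates a cocycle $A$ into $G$} if
\[
u(\sigma x)A(x)u(x)^{-1}\in G.
\]
For measurable $u$ this is required only $\mu$-almost everywhere.

DeWitt \cite[Thm.~1]{DeWitt} states that a H\"older cocycle measurably conjugate into a \emph{Zimmer block} is H\"older conjugate into it. Up to a constant scalar factor, a Zimmer block is the group of all block upper triangular matrices whose diagonal blocks lie in prescribed compact groups. This statement turns out to be false whenever there are at least two diagonal blocks. A $2\times2$ counterexample is given in Subsection \ref{subsec:example}. Our first theorem says exactly which groups have the property.

Call a matrix \emph{balanced} if all its complex eigenvalues have the same modulus, and call a group balanced if all its elements are. A sequence $P_n$ in $\GL(d,\R)$ \emph{converges exponentially} if $\|P_n-P_\infty\|\le Ce^{-cn}$ for some invertible $P_\infty$ and some $C,c>0$. We call a closed subgroup $G$ \emph{tame} if
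\begin{equation}\label{eqn:tame}
P_nM^nQ_n\in G\quad\text{for all }n\ge1,
\end{equation}
with $P_n$ and $Q_n$ converging exponentially, is possible only when $M\in\GL(d,\R)$ is balanced. Taking $P_n=Q_n=\Id$ shows that tame groups are balanced.

\begin{thm}\label{thm:classification}
For a closed subgroup $G\subset\GL(d,\R)$ the following are equivalent.
\begin{enumerate}
\item Every H\"older cocycle that is measurably conjugate into $G$ is H\"older conjugate into $G$.
\item Every H\"older cocycle that is measurably conjugate into $G$ is continuously conjugate into $G$.
\item Either $G$ contains $\SL(d,\R)$ or $G$ is tame.
\end{enumerate}
An algebraic subgroup is tame if and only if it preserves a conformal structure on $\R^d$.
\end{thm}

For groups that are not algebraic, the answer can depend on arithmetic. In Section \ref{sec:tame} we exhibit discrete groups $G_\theta\subset\GL(2,\R)$ that are tame precisely when $\theta$ is a Liouville number.

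We next fix the cocycle and allow any group. We say that $A$ is $\alpha$-H\"older if $\|A(x)-A(y)\|\le Ce^{-\alpha N}$ whenever $x_j=y_j$ for $\abs j<N$. Put
\[
K(g)=\|g\|\,\|g^{-1}\|,\qquad \kappa(A)=\lim_{n\to\infty}\frac1n\log\max_{x\in\Sigma}K(A^n(x)).
\]
The usual fiber bunching condition is $\kappa(A)<\alpha$. We say that $A$ has \emph{one exponent} if its Lyapunov exponents with respect to $\mu$ are all equal.

\begin{thm}\label{thm:threshold}
Let $A\colon\Sigma\to\GL(d,\R)$ be an $\alpha$-H\"older cocycle with one exponent and with
\[
\kappa(A)<2\alpha.
\]
Let $0<\beta\le\alpha$ satisfy $\beta<2\alpha-\kappa(A)$. If a measurable function $u$ conjugates $A$ into a closed subgroup $G$, then so does a $\beta$-H\"older function $u'$ with $u'u^{-1}\in G$ almost everywhere.

The bound is sharp. For every $\Sigma$, $\mu$ and $\alpha$ there is an $\alpha$-H\"older cocycle $A\colon\Sigma\to\SL(2,\R)$ with $\kappa(A)=2\alpha$ that is measurably conjugate into the upper triangular unipotent group, but preserves no continuous family of probability measures on $\RP^1$.
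\end{thm}

This gives the correct form of the statement about Zimmer blocks, for all balanced groups.

\begin{cor}\label{cor:zimmer}
Suppose that an $\alpha$-H\"older cocycle $A$ is measurably conjugate into a closed balanced group $G$. Then $A$ is H\"older conjugate into $G$ if and only if $\kappa(A)<2\alpha$, and in that case $\kappa(A)=0$.
\end{cor}

When both cocycles are H\"older, a growth condition on one of them is enough.

\begin{thm}\label{thm:transfer}
Let $A,B\colon\Sigma\to\GL(d,\R)$ be $\alpha$-H\"older, and suppose that $B$ has one exponent. Let $u$ be measurable, with $u(\sigma x)A(x)u(x)^{-1}=B(x)$ almost everywhere.
\begin{enumerate}
\item The cocycles $A$ and $B$ have the same Lyapunov exponents at each periodic orbit.
\item If $\kappa(B)<2\alpha$, then $u$ agrees almost everywhere with a function that is $\beta$-H\"older for every $0<\beta\le\alpha$ with $\beta<2\alpha-\kappa(B)$.
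\end{enumerate}
Over the full $2$-shift with the uniform Bernoulli measure, there are such $A$, $B$ and $u$ with $\kappa(B)=2\alpha$ for which $A$ and $B$ are not continuously cohomologous.
\end{thm}

\begin{cor}\label{cor:transfer}
A closed subgroup $G\subset\GL(d,\R)$ is balanced if and only if every measurable conjugacy between a H\"older cocycle and a $G$-valued H\"older cocycle agrees almost everywhere with a H\"older function.
\end{cor}

The case of Zimmer blocks in Corollary \ref{cor:transfer} is \cite[Thm.~2]{DeWitt}. The argument there relies on the proof of \cite[Thm.~1]{DeWitt}; ours does not.

\subsection{Related work on cocycles}

Theorem \ref{thm:classification} answers Question 2 of \cite{DeWitt}, which asks for the closed groups satisfying (2). The conformal case is due to Butler \cite{Butler}, who showed without any bunching hypothesis that a measurable invariant conformal structure is continuous. Theorem \ref{thm:classification} shows that, among algebraic groups not containing $\SL(d,\R)$, his theorem covers all the possible cases.

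For fiber bunched cocycles with one exponent, Kalinin and Sadovskaya \cite{KS13} proved that measurable invariant subbundles and conformal structures are continuous. They deduced a continuous version of Zimmer's amenable reduction \cite{Zimmer}. DeWitt asks whether fiber bunching can be removed from this reduction. Theorem \ref{thm:threshold} shows that over a shift it can be relaxed by exactly a factor of two. Indeed, an amenable reduction yields an invariant family of probability measures on projective space, even if one first passes to an iterate or a finite cover.

Measurable conjugacies between two H\"older cocycles were studied by Pollicott and Walkden \cite{PW}, Sadovskaya \cite{Sadovskaya} and Butler \cite{Butler}. The closest result to Theorem \ref{thm:transfer} is that of Kalinin, Sadovskaya and Wang \cite[Thm.~2.1]{KSW}. It assumes that one cocycle is fiber bunched and that the other has a single exponent at every periodic orbit. Recently Kalinin and Sadovskaya \cite[Thm.~1.5]{KS26} treated conjugacies to a constant cocycle, assuming that the periodic data are conjugate. Remark \ref{rem:constant} shows that this assumption cannot be dropped. Those authors also allow Anosov diffeomorphisms in the base, whereas we consider only shifts. We do not attempt to decide the regularity of conjugacies to an individual cocycle with several exponents.

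Our proofs use the nonuniform holonomies of Viana \cite{Viana} and the invariance principle of Ledrappier \cite{Ledrappier} and Avila and Viana \cite{AV}. The idea of surrounding an arbitrary word by well behaved orbit segments comes from \cite{Butler}. Expanding and contracting directions are exchanged, as in the example below, in constructions of Bocker-Neto and Viana \cite{BV} and Velozo \cite{Velozo}. For a continuous cocycle with an isolated Lyapunov exponent, see Bochi \cite{Bochi}.

\subsection{An example}\label{subsec:example}

Fix $\Lambda>1$ and put
\begin{equation}\label{eqn:matrices}
M=\begin{bmatrix}\Lambda&0\\0&\Lambda^{-1}\end{bmatrix},\qquad
P_n=\begin{bmatrix}1&0\\ \Lambda^{-n}&1\end{bmatrix},\qquad
Q_n=\begin{bmatrix}\Lambda^{-n}&1\\-1&0\end{bmatrix},
\end{equation}
where $\Lambda^{-\infty}=0$. For finite $n$,
\begin{equation}\label{eqn:identity}
P_nM^nQ_n=\begin{bmatrix}1&0\\ \Lambda^{-n}&1\end{bmatrix}\begin{bmatrix}1&\Lambda^n\\-\Lambda^{-n}&0\end{bmatrix}=\begin{bmatrix}1&\Lambda^n\\0&1\end{bmatrix}.
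\end{equation}
Let $\Sigma=\{0,1\}^{\Z}$, with a Bernoulli measure. Put $A(x)=\Id$ if $x_0=1$. Otherwise position $0$ lies in a maximal run of $n\le\infty$ zeros. In that case let $A(x)$ be $M$, multiplied on the right by $Q_n$ if $x_{-1}=1$ and on the left by $P_n$ if $x_1=1$. This cocycle is $(\log\Lambda)$-H\"older.

Almost surely all runs are finite. If $x_0=0$, let $u(x)^{-1}$ be the product of $A$ over the part of the run that precedes position $0$. If $x_0=1$, let $u(x)=\Id$. Then $u(\sigma x)A(x)u(x)^{-1}$ equals \eqref{eqn:identity} at the last position of a run, and equals $\Id$ elsewhere. So $A$ is measurably conjugate into the unipotent group. It is not continuously conjugate into that group, because its value at the fixed point $0^\infty$ is the hyperbolic matrix $M$.

The proof in \cite{DeWitt} breaks down in the last lemma of its Section 6, where an argument is reapplied to $x\mapsto A(x)^{-1}$ over the same base map. Inverting the conjugacy equation gives a conjugacy over $\sigma^{-1}$, not over $\sigma$. In our example the invariant line enters a long run near the contracting direction of $M$ and leaves it near the expanding direction.

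\section{Setting}

The shift $\Sigma$ is the set of two-sided sequences allowed by an irreducible $\{0,1\}$-matrix. We use the metric $\rho(x,y)=e^{-N}$, where $N\ge0$ is maximal such that $x_j=y_j$ for $\abs j<N$. The \emph{past} of $x$ is $(x_j)_{j\le0}$ and its \emph{future} is $(x_j)_{j\ge0}$. The sets $W^u_{loc}(x)$ and $W^s_{loc}(x)$ consist of the points with the same past as $x$ and with the same future as $x$, respectively.

For a symbol $i$, the cylinder $[i]=\{x_0=i\}$ is the product of a set of pasts and a set of futures. Let $\mu_i^-$ and $\mu_i^+$ be the two marginals of $\mu|_{[i]}$. \emph{Local product structure} means that $\mu|_{[i]}$ is equivalent to $\mu_i^-\times\mu_i^+$ for each $i$. Unlike \cite{DeWitt}, we do not require the density to be continuous.

For $n\ge0$ we write $A^n(x)=A(\sigma^{n-1}x)\cdots A(x)$ and $A^{-n}(x)=A^n(\sigma^{-n}x)^{-1}$. Then $A$ has one exponent if and only if $n^{-1}\log K(A^{\pm n}(x))\to0$ almost everywhere. If $\sigma^kp=p$, the exponents at $p$ are the numbers $k^{-1}\log\abs\zeta$, where $\zeta$ runs over the eigenvalues of the return map $A^k(p)$. We denote the largest and smallest of them by $\lambda_+(p)$ and $\lambda_-(p)$.

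Kalinin \cite[Thm.~1.3]{Kalinin} proved the following: if a H\"older cocycle has $\lambda_+(p)\le\chi$ at all periodic points, then for each $\epsilon>0$ there is $C$ with $\|A^n(x)\|\le Ce^{n(\chi+\epsilon)}$ for all $x$ and all $n\ge0$. Applying this to $\Ad A$ gives
\begin{equation}\label{eqn:kalinin}
\kappa(A)=\sup_{p\text{ periodic}}\big(\lambda_+(p)-\lambda_-(p)\big).
\end{equation}

The first part of the next lemma is classical \cite{CG}.

\begin{lem}\label{lem:balanced}
Let $G$ be balanced, and let $G_1=\{\abs{\det g}^{-1/d}g:g\in G\}$.
\begin{enumerate}
\item The group $G_1$ preserves an inner product on each irreducible subquotient of $\R^d$.
\item A continuous cocycle that is measurably conjugate into $G$ has one exponent.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V$ be an irreducible subquotient, and let $\mc A\subset\operatorname{End}(V)$ be the algebra spanned by $G_1$. The kernel of the form $\operatorname{tr}(ab)$ on $\mc A$ is an ideal of nilpotent elements, so it is zero by irreducibility. All eigenvalues of elements of $G_1$ have modulus one, so $\abs{\operatorname{tr}(gh)}\le d$ on $V$ for $g,h\in G_1$. Hence the image of $G_1$ in $\mc A$ is a bounded group. This proves (1).

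For (2), divide by scalars so that the cocycle is measurably conjugate into $G_1$. By (1), it preserves a measurable flag and measurable inner products on the successive quotients. In a measurable orthonormal frame adapted to the flag, the cocycle is block triangular and bounded, with bounded inverse. Its exponents are then those of the diagonal blocks (see \cite{FK}). These vanish, because almost every orbit returns infinitely often to a set on which the invariant inner products are uniformly comparable to the Euclidean ones.
\end{proof}

\section{Preliminaries on Cocycles}\label{sec:prelim}

To treat reductions and conjugacies together, let $\Gamma$ be either $\GL(d,\R)$ or $\GL(d,\R)\times\GL(d,\R)$. In the second case put $K(g,h)=\max\{K(g),K(h)\}$. In both cases $K\ge1$ is submultiplicative and $K(g^{-1})=K(g)$. We say that a $\Gamma$-valued cocycle has one exponent if each of its components does.

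Give $\Gamma$ the right-invariant Riemannian metric defined by the Hilbert--Schmidt norm. For a closed subgroup $G$, give $X=\Gamma/G$ the quotient Riemannian metric. On each space let $\dist$ be the minimum of $1$ and the Riemannian distance, which we take to be infinite between components. Both spaces are complete. Since $\|\Ad g\|\le K(g)$,
\begin{equation}\label{eqn:metric}
\dist(g\xi,g\xi')\le K(g)\dist(\xi,\xi'),\qquad \dist(g\xi,\xi)\le\dist(g,\Id)
\end{equation}
for $g\in\Gamma$ and for $\xi,\xi'$ in $\Gamma$ or in $X$. An \emph{invariant section} for $A\colon\Sigma\to\Gamma$ is a map $\eta\colon\Sigma\to X$ with $\eta(\sigma x)=A(x)\eta(x)$. Thus $u$ conjugates $A$ into $G$ exactly when $u^{-1}G$ is an invariant section.

For an $\alpha$-H\"older cocycle $A\colon\Sigma\to\Gamma$, define
\[
S^\pm(y)=\sum_{n\ge0}K(A^{\pm n}(y))e^{-\alpha n}.
\]
The sets $\{S^\pm<\infty\}$ are $\sigma$-invariant, and they have full measure if $A$ has one exponent.

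\begin{lem}\label{lem:holonomy}
There is $C>0$ with the following property. If $S^+(y)<\infty$, then $S^+$ is bounded on $W^s_{loc}(y)$. Moreover, for $x\in W^s_{loc}(y)$ the limit $H^s_{xy}=\lim_{n\to\infty} A^n(y)^{-1}A^n(x)$ exists and
\[
\dist(H^s_{xy},\Id)\le CS^+(y)\rho(x,y)^\alpha.
\]
The same holds for $S^-$, $W^u_{loc}$ and $H^u_{xy}=\lim_{n\to\infty} A^{-n}(y)^{-1}A^{-n}(x)$.
\end{lem}

\begin{proof}
Let $h_n=A^n(y)^{-1}A^n(x)$. Right invariance and \eqref{eqn:metric} give
\begin{align*}
\dist(h_{n+1},h_n)&\le K(A^n(y))\dist\big(A(\sigma^ny)^{-1},A(\sigma^nx)^{-1}\big)\\
&\le CK(A^n(y))e^{-\alpha n}\rho(x,y)^\alpha.
\end{align*}
Summing proves the convergence and the estimate. It also gives $n_0=n_0(y)$ such that $\dist(h_n,h_{n_0})\le1/2$ for all $n\ge n_0$ and all $x\in W^s_{loc}(y)$. So all the $h_n$ lie in a compact set that depends only on $y$. As $K(A^n(x))\le K(A^n(y))K(h_n)$, the function $S^+$ is bounded on $W^s_{loc}(y)$. For the unstable statement, use the cocycle $A(\sigma^{-1}x)^{-1}$ over $\sigma^{-1}$.
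\end{proof}

The definition gives $H^s_{yz}H^s_{xy}=H^s_{xz}$ and $H^s_{\sigma x,\sigma y}A(x)=A(y)H^s_{xy}$.

We need the invariance principle of \cite{Ledrappier,AV} for fibers that may be noncompact, and without integrability assumptions. For sections it has a short proof. We write $\Ent(\cdot\mid\cdot)$ for conditional entropy with respect to $\mu$.

\begin{lem}\label{lem:invariance}
Let $F\colon\Sigma\to\Gamma$ be measurable and depend only on the future. Suppose that $n^{-1}\log K(F^n)\to0$ in measure. Then every measurable invariant section $t\colon\Sigma\to X$ for $F$ agrees almost everywhere with a function of the future.
\end{lem}

\begin{proof}
Let $\mc B_m$ be generated by the coordinates $x_j$ with $j\ge-m$. Take a finite partition $\mc P$ of $X$ whose atoms have $t_*\mu$-null boundaries, and let $\xi_m(x)$ be the atom containing $t(\sigma^{-m}x)$. Such partitions generate the Borel sets, so it suffices to prove $\Ent(\xi_0\mid\mc B_0)=0$. Suppose this fails. Since $\Ent(\xi_0\mid\mc B_m)\to0$, there is $k$ with
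\[
c\coloneqq\Ent(\xi_0\mid\mc B_0)-\Ent(\xi_0\mid\mc B_k)>0.
\]
By Fano's inequality there is $\delta>0$ such that a $\mc P$-valued random variable has conditional entropy at most $c/2$ whenever it can be guessed with error probability at most $\delta$. Choose a compact set $Y\subset X$ with $\mu(t\notin Y)<\delta/2$. Let $D=\dim\Gamma$, and fix $0<\epsilon<c/(2kD)$.

For $n=Nk$, partition $Y$ into $O(e^{D\epsilon n})$ Borel sets of diameter at most $e^{-\epsilon n}$. Mark a point in each, and add $X\setminus Y$ as one more piece. Let $\zeta(x)$ be the piece containing $t(x)$.

Let $0\le m\le n$. We have $t(\sigma^{-m}x)=F^{-m}(x)t(x)$, and $F^{-m}$ is $\mc B_m$-measurable. Replacing $t(x)$ by the marked point of its piece therefore gives a guess for $\xi_m$ that is measurable with respect to $\zeta\vee\mc B_m$. By \eqref{eqn:metric}, the guess is right unless one of three things happens: $t(x)\notin Y$; or $K(F^{-m}(x))>e^{\epsilon n/2}$; or $t(\sigma^{-m}x)$ is within $e^{-\epsilon n/2}$ of another atom of $\mc P$. The probabilities of the last two events tend to zero as $n\to\infty$, uniformly in $m\le n$. So for large $n$ we have $\Ent(\xi_m\mid\zeta\vee\mc B_m)\le c/2$ for all $m\le n$.

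The chain rule gives
\begin{align*}
\Ent(\zeta\mid\mc B_m)&=\Ent(\xi_m\mid\mc B_m)+\Ent(\zeta\mid\xi_m\vee\mc B_m)-\Ent(\xi_m\mid\zeta\vee\mc B_m),\\
\Ent(\zeta\mid\mc B_{m+k})&\le\Ent(\xi_m\mid\mc B_{m+k})+\Ent(\zeta\mid\xi_m\vee\mc B_m).
\end{align*}
Subtracting and using the invariance of $\mu$, we get $\Ent(\zeta\mid\mc B_m)-\Ent(\zeta\mid\mc B_{m+k})\ge c/2$. Summing over $m=0,k,\ldots,(N-1)k$ yields
\[
Nc/2\le\Ent(\zeta)\le D\epsilon Nk+O(1).
\]
For large $N$ this contradicts the choice of $\epsilon$.
\end{proof}

\begin{prop}\label{prop:omega}
Let $A\colon\Sigma\to\Gamma$ be $\alpha$-H\"older with one exponent, and let $\eta$ be a measurable invariant section. There are $C>0$ and a $\sigma$-invariant set $\Omega$ of full measure, on which $S^\pm$ are finite and $\eta(\sigma x)=A(x)\eta(x)$, such that for $x,y\in\Omega$ and $n\ge0$,
\begin{equation}\label{eqn:basic}
\dist(\eta(x),\eta(y))\le
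\begin{cases}
Ce^{-\alpha n}S^+(y)&\text{if }x_j=y_j\text{ for all }j\ge-n,\\
Ce^{-\alpha n}S^-(y)&\text{if }x_j=y_j\text{ for all }j\le n.
\end{cases}
\end{equation}
\end{prop}

\begin{proof}
For each symbol choose a past ending in that symbol. Let $\pi x$ be the point with the future of $x$ and the past chosen for $x_0$. On $\{S^+<\infty\}$ put $h(x)=H^s_{x,\pi x}$. The cocycle
\[
F(x)=h(\sigma x)A(x)h(x)^{-1}=H^s_{\sigma\pi x,\pi\sigma x}A(\pi x)
\]
depends only on the future. Also $K(F^n(x))\le K(h(\sigma^nx))K(A^n(x))K(h(x))$, so $n^{-1}\log K(F^n)\to0$ in measure. Apply Lemma \ref{lem:invariance} to $t=h\eta$. It shows that $\eta(y)=H^s_{xy}\eta(x)$ for all $x,y$ in a set of full measure with $x\in W^s_{loc}(y)$. Reversing time gives the same for $H^u$. Intersect these two sets with the set where $S^\pm$ are finite and $\eta$ is invariant, and let $\Omega$ be the intersection of all translates of the result. Then \eqref{eqn:basic} follows from \eqref{eqn:metric} and Lemma \ref{lem:holonomy}.
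\end{proof}

\section{Sketch of Proof}

The argument has four steps.
\begin{enumerate}
\item We fix a typical past and a typical future for each symbol. Attaching them to any finite word gives a point of $\Omega$.
\item Attach them to a word occupying positions $-m,\ldots,m$. Changing the future beyond $m$ is a perturbation of size $e^{-2\alpha m}$ as seen from position $-m$. Bringing it back to position $0$ costs roughly $e^{\kappa m}$. This is where the bound $2\alpha$ comes from.
\item Attach them to $n$ periods of a periodic orbit with return map $M$. The product along this word has the form $P_nM^nQ_n$, and the section converges exponentially at both ends. For tame $G$ this forces $M$ to be balanced, so $\kappa=0$ and step (2) applies.
\item If $G$ is not tame and does not contain $\SL(d,\R)$, we construct a counterexample. For balanced $G$ it follows Subsection \ref{subsec:example}. For other groups we place a discontinuity along a heteroclinic orbit.
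\end{enumerate}

\section{Continuity of Invariant Sections}\label{sec:continuity}

In this section $A$, $\eta$ and $\Omega$ are as in Proposition \ref{prop:omega}. Suppose that for each symbol $i$ we are given a \emph{reference past} $\omega_i^-$ ending in $i$ and a \emph{reference future} $\omega_i^+$ beginning with $i$. For an admissible word $w=w_0\cdots w_n$, let $\langle w\rangle$ be the point that reads $\omega^-_{w_0}$ on $(-\infty,0]$, $w$ on $[0,n]$, and $\omega^+_{w_n}$ on $[n,\infty)$. For $x\in\Sigma$ put
\[
x^{m,n}=\sigma^m\langle x_{-m}\cdots x_n\rangle.
\]
Let $x^{\infty,n}$ be the point that agrees with $x$ on $(-\infty,n]$ and reads $\omega^+_{x_n}$ on $[n,\infty)$.

\begin{lem}\label{lem:reference}
The references can be chosen so that the following hold.
\begin{enumerate}
\item For every admissible word $w$, we have $\langle w\rangle\in\Omega$.
\item For almost every $x$, we have $x^{\infty,n}\in\Omega$ for all $n\ge0$.
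\item There is $L$ such that $S^-\le L$ at all points with a reference past, and $S^+\le L$ at all points with a reference future.
\end{enumerate}
\end{lem}

\begin{proof}
Choose the $\omega_i^\pm$ independently at random, according to the normalized measures $\mu_i^\pm$. Fix $w=w_0\cdots w_n$, and let $E$ be a set of futures with $\mu^+_{w_n}(E)>0$. By product structure and full support, the points that read $w$ on $[-n,0]$ and have future in $E$ form a set of positive measure. By invariance, prefixing $w_0\cdots w_{n-1}$ to the elements of $E$ gives a set of positive $\mu^+_{w_0}$-measure. Thus prefixing carries $\mu^+_{w_n}$ to a measure that is absolutely continuous with respect to $\mu^+_{w_0}$. It follows that the law of $\langle w\rangle$ is absolutely continuous with respect to $\mu^-_{w_0}\times\mu^+_{w_0}$, hence with respect to $\mu$. There are countably many words, so (1) holds almost surely.

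By Fubini's theorem, almost every choice gives $x^{\infty,0}\in\Omega$ for almost every $x$. Applying this to $\sigma^nx$ gives (2). Finally, (3) follows from Lemma \ref{lem:holonomy} at the finitely many points $\langle i\rangle\in\Omega$.
\end{proof}

We fix such a choice.

\begin{prop}\label{prop:holder}
Suppose that $0<\beta\le\alpha$ and $\kappa(A)<2\alpha-\beta$. Then $\eta$ agrees almost everywhere with a $\beta$-H\"older invariant section.
\end{prop}

\begin{proof}
Choose $\delta>0$ and $C$ such that $K(A^{\pm j}(y))\le Ce^{(2\alpha-\beta-\delta)j}$ for all $y$ and all $j\ge0$. If $\sigma^{-m}y$ has a reference past, then
\begin{equation}\label{eqn:Sbound}
S^-(y)\le\sum_{j<m}K(A^{-j}(y))e^{-\alpha j}+K(A^{-m}(y))e^{-\alpha m}L\le C'e^{(\alpha-\beta)m}.
\end{equation}
The same bound holds for $S^+(y)$ if $\sigma^my$ has a reference future.

Let $x\in\Sigma$ be arbitrary. The points $x^{m,m}$, $x^{m,m+1}$ and $x^{m+1,m+1}$ lie in $\Omega$. The first two agree at all $j\le m$, and the last two agree at all $j\ge-m$. By \eqref{eqn:basic} and \eqref{eqn:Sbound},
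\[
\dist\big(\eta(x^{m,m}),\eta(x^{m+1,m+1})\big)\le C''e^{-\beta m}.
\]
Hence $\bar\eta(x)=\lim_m\eta(x^{m,m})$ exists and is within $O(e^{-\beta m})$ of $\eta(x^{m,m})$, uniformly in $x$. Since $x^{m,m}$ depends only on $x_{-m},\ldots,x_m$, the map $\bar\eta$ is $\beta$-H\"older.

For almost every $x$, both $x$ and $x^{\infty,m}$ lie in $\Omega$ for all $m$. Comparing $x$ with $x^{\infty,m}$, and then $x^{\infty,m}$ with $x^{m,m}$, we find
\[
\dist\big(\eta(x),\eta(x^{m,m})\big)\le Ce^{-\alpha m}S^-(x)+Ce^{-\alpha m}S^+(x^{m,m})\longrightarrow0.
\]
Thus $\bar\eta=\eta$ almost everywhere. As $\mu$ has full support, $\bar\eta$ is invariant everywhere.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thm:threshold}]
Apply Proposition \ref{prop:holder} to $\eta=u^{-1}G$. The projection $\GL(d,\R)\to\GL(d,\R)/G$ has smooth local sections. Using one of them on each member of a sufficiently fine partition of $\Sigma$ into cylinders, we obtain a $\beta$-H\"older map $v$ with $vG=\bar\eta$. Take $u'=v^{-1}$.
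\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zimmer}]
By Lemma \ref{lem:balanced}, $A$ has one exponent. So Theorem \ref{thm:threshold} applies if $\kappa(A)<2\alpha$. Conversely, if $A$ is continuously conjugate into $G$, then all its return maps are balanced, and $\kappa(A)=0$ by \eqref{eqn:kalinin}.
\end{proof}

\section{Results about Periodic Orbits}\label{sec:periodic}

We begin with a form of Levinson's theorem on perturbed linear recurrences; compare \cite{BL}.

\begin{lem}\label{lem:levinson}
For $M\in\GL(d,\R)$ there are $\delta,C,D>0$ and $0<\theta<1$ with the following property. Let $n\le\infty$, and let the matrices $E_j$, $0\le j<n$, satisfy $\sum_j(j+1)^D\|E_j\|\le\delta$. Then there are invertible matrices $Z_j$ such that $(\Id+E_j)MZ_j=Z_{j+1}M$ for $0\le j<n$, and
\[
\|Z_j-\Id\|\le C\sum_{i<j}\theta^{j-i}\|E_i\|+C\sum_{i\ge j}(i+1)^D\|E_i\|.
\]
\end{lem}

\begin{proof}
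Let $T=\Ad M$. Let $\Pi$ be the spectral projection of $T$ for the eigenvalues of modulus less than $1$, and let $\Pi'$ be the complementary projection. For suitable constants and all $k\ge0$, we have $\|T^k\Pi\|\le C\theta^k$ and $\|T^{-k}\Pi'\|\le C(k+1)^D$. With $Z_j=\Id+Y_j$, the equation becomes $Y_{j+1}=TY_j+F_j$, where $F_j=E_j(\Id+TY_j)$. It is satisfied whenever
\[
Y_j=\sum_{i<j}T^{j-1-i}\Pi F_i-\sum_{i\ge j}T^{j-1-i}\Pi'F_i.
\]
For small $\delta$, the right side defines a contraction of the ball $\sup_j\|Y_j\|\le1/2$. Its fixed point has $\|F_i\|\le(1+\|T\|)\|E_i\|$, which gives the estimate.
\end{proof}

For a point $p$ with $\sigma^kp=p$, put $z_n=\langle p_0p_1\cdots p_{nk}\rangle$.

\begin{lem}\label{lem:normal}
Let $A\colon\Sigma\to\GL(d,\R)$ be H\"older and let $M=A^k(p)$. For any choice of references, $A^{nk}(z_n)=P_nM^nQ_n$ with $P_n$ and $Q_n$ converging exponentially.
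\end{lem}

\begin{proof}
Write $\hat\sigma=\sigma^k$ and $\hat A=A^k$. Let $y=\lim z_n$ and $y'=\lim\hat\sigma^nz_n$. The matrices $\hat A(\hat\sigma^jy)$ converge exponentially to $M$ as $j\to\infty$. Apply Lemma \ref{lem:levinson} to a tail of this sequence, and use the recurrence to extend the solution back to $j=0$. This gives invertible $Z_j$, converging exponentially to $\Id$, with
\[
\hat A(\hat\sigma^jy)Z_j=Z_{j+1}M\qquad(j\ge0).
\]
The same argument for $M^{-1}$ and the matrices $\hat A(\hat\sigma^{-j-1}y')^{-1}$ gives invertible $Z'_j$, converging exponentially to $\Id$, with
\[
\hat A(\hat\sigma^{-j-1}y')Z'_{j+1}=Z'_jM\qquad(j\ge0).
\]

Fix $n$. Put $W_j=Z_j$ for $0\le j\le n/2$, and $W_j=Z'_{n-j}$ for $n/2<j\le n$. In the first range $\hat\sigma^jz_n$ is within $e^{-n/2}$ of $\hat\sigma^jy$. In the second it is within $e^{-n/2}$ of $\hat\sigma^{j-n}y'$. At the index where the two ranges meet, $W_j$ and $W_{j+1}$ are exponentially close to $\Id$, and $\hat A(\hat\sigma^jz_n)$ is exponentially close to $M$. Consequently there is $c>0$ such that
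\[
W_{j+1}^{-1}\hat A(\hat\sigma^jz_n)W_j=M+O(e^{-cn})\qquad\text{uniformly in }0\le j<n.
\]
For large $n$, Lemma \ref{lem:levinson} applies to these $n$ matrices. It shows that their product is $V_nM^nV_n'$, with $V_n$ and $V_n'$ exponentially close to $\Id$. Thus
\[
A^{nk}(z_n)=(Z'_0V_n)M^n(V'_nZ_0^{-1}).
\]
For the finitely many other $n$, take $P_n=\Id$ and solve for $Q_n$.
\end{proof}

\begin{lem}\label{lem:ends}
In the setting of Section \ref{sec:continuity}, the sequences $\eta(z_n)$ and $\eta(\sigma^{nk}z_n)$ converge exponentially fast in $X$.
\end{lem}

\begin{proof}
The points $z_n,z_{n+1}\in\Omega$ agree at all $j\le nk$ and have a reference past. By \eqref{eqn:basic}, $\dist(\eta(z_n),\eta(z_{n+1}))\le CLe^{-\alpha nk}$. Similarly, $\sigma^{nk}z_n$ and $\sigma^{(n+1)k}z_{n+1}$ agree at all $j\ge-nk$ and have a reference future.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)$ in Theorem \ref{thm:classification}]
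Let $u$ measurably conjugate the H\"older cocycle $A$ into $G$.

Suppose that $G$ is tame. Then $G$ is balanced, so $A$ has one exponent by Lemma \ref{lem:balanced}. Put $\eta=u^{-1}G$, and let $p$ be periodic with return map $M=A^k(p)$. By Lemma \ref{lem:ends} and the existence of smooth local sections, there are exponentially convergent sequences $v_n,v_n'$ in $\GL(d,\R)$ with $v_nG=\eta(z_n)$ and $v_n'G=\eta(\sigma^{nk}z_n)$. Since $z_n\in\Omega$, Lemma \ref{lem:normal} gives
\[
(v_n')^{-1}P_n\,M^n\,Q_nv_n=(v_n')^{-1}A^{nk}(z_n)v_n\in G.
\]
By tameness, $M$ is balanced. So $\kappa(A)=0$ by \eqref{eqn:kalinin}, and Theorem \ref{thm:threshold} provides a H\"older conjugacy into $G$.

Suppose instead that $G\supset\SL(d,\R)$. Then $G=\det^{-1}(G')$ for a closed subgroup $G'\subset\R^*$, and $\det u$ conjugates $\det A$ into $G'$. Theorem \ref{thm:threshold} in dimension one gives a H\"older function $\phi$ that does the same. Take $u'=\diag(\phi,1,\ldots,1)$.
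\end{proof}

\section{Cocycles with No Continuous Reduction}\label{sec:constructions}

Fix a symbol $i$. A \emph{return word} is a word $w$ that begins with $i$, contains no other $i$, and is such that $wi$ is admissible. Since $\Sigma$ is infinite and transitive, there are two distinct return words $\wa$ and $\wb$. They can be concatenated freely. We say that a return word $w$ \emph{occurs at position $j$} of $x$ if $x_j\cdots x_{j+\abs w}=wi$. The occurrence then occupies the positions $j,\ldots,j+\abs w-1$, and distinct occurrences do not overlap. A \emph{run} is a maximal string of consecutive occurrences of the same word. Almost every point has dense forward and backward orbits, and hence has only finite runs.

\begin{prop}\label{prop:runs}
Suppose that $P_n$ and $Q_n$ converge at the rate $O(e^{-cn})$ and satisfy \eqref{eqn:tame}. Then there is a $(c/\abs\wa)$-H\"older cocycle that is measurably conjugate into $G$ and has return map $M$ at the periodic point $\wa^\infty$.
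\end{prop}

\begin{proof}
Put $A(x)=\Id$ unless $\wa$ occurs at position $0$. If it does, let $n\le\infty$ be the number of words in its run. Let $A(x)$ be $M$, multiplied on the right by $Q_n$ if this occurrence is the first of the run, and on the left by $P_n$ if it is the last.

Suppose that $x$ and $y$ agree for $\abs j<N$, with $N$ large. Then the same case of the definition applies to both points. If a factor $P_n$ or $Q_n$ is present, the two values of $n$ are equal or are both at least $N/\abs\wa-2$. This proves the H\"older estimate.

Now suppose that $x$ has only finite runs. If position $0$ lies in a run of $\wa$'s, let $u(x)^{-1}$ be the product of $A$ over the earlier positions of that run. Otherwise let $u(x)=\Id$. Then $u(\sigma x)A(x)u(x)^{-1}$ equals $P_nM^nQ_n$ at the last position of a run of $n$ words $\wa$, and equals $\Id$ elsewhere.
\end{proof}

\begin{proof}[Proof of sharpness in Theorem \ref{thm:threshold}]
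Apply this construction to the matrices \eqref{eqn:matrices} with $\Lambda=e^{\alpha\abs\wa}$. The resulting cocycle $A$ is $\alpha$-H\"older and is measurably conjugate into the unipotent group. At $p=\wa^\infty$ we have $\lambda_+(p)-\lambda_-(p)=2\alpha$. On every other periodic orbit the runs of $\wa$'s are finite, so the return map is unipotent. Hence $\kappa(A)=2\alpha$ by \eqref{eqn:kalinin}.

Suppose that $\nu_x$ is a continuous invariant family of probability measures on $\RP^1$. Let $q=(\wa^{2j}\wb)^\infty$, with the run of $\wa$'s beginning at position $0$. By \eqref{eqn:identity}, the return map at $q$ is a nontrivial upper triangular unipotent matrix. So $\nu_q$ is the point mass at $[1:0]$. The matrix $A^{j\abs\wa}(q)=M^jQ_{2j}$ sends $[1:0]$ to $[1:-1]$. Since $\sigma^{j\abs\wa}q\to p$ as $j\to\infty$, the measure $\nu_p$ is the point mass at $[1:-1]$. But $M$ does not fix this point, which is a contradiction.
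\end{proof}

The second construction treats groups that are not balanced.

\begin{prop}\label{prop:bump}
Suppose that $g\in\GL(d,\R)$ is not balanced. There are a locally constant cocycle $B$ with values in $\{\Id,g,g^{-1}\}$ and a H\"older cocycle $A$ measurably cohomologous to $B$ with the following property: every closed subgroup into which $A$ is continuously conjugate contains $\SL(d,\R)$.
\end{prop}

\begin{proof}
Write $\R^d=V\oplus W$, where $V$ and $W$ are nonzero and $g$-invariant, and the eigenvalues on $V$ are larger in modulus than those on $W$. Regard $\mathfrak u^+=\Hom(W,V)$ and $\mathfrak u^-=\Hom(V,W)$ as spaces of $d\times d$ matrices. Then $\Ad g^{-n}$ contracts $\mathfrak u^+$ exponentially, and $\Ad g^n$ contracts $\mathfrak u^-$ exponentially. Choose $X_n$ in the unit ball of $\mathfrak u^+$ for even $n$, and in the unit ball of $\mathfrak u^-$ for odd $n$. Do this so that each of the two subsequences accumulates at every point of its ball.

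Let $B(x)$ be $g$ if $\wa$ occurs at position $0$, be $g^{-1}$ if $\wb$ does, and be $\Id$ otherwise. A \emph{marked block of size $n$} is a pair of adjacent runs that reads $\wa^n\wb^n$ with $n\ge2$ even, or $\wb^n\wa^n$ with $n\ge3$ odd. The parity condition makes distinct marked blocks disjoint. If the second run of a marked block of size $n$ in $x$ begins at position $0$, put
\[
R(\sigma^tx)=B^t(x)(\Id+X_n)B^t(x)^{-1}
\]
for each position $t$ of the block. Put $R(x)=\Id$ if position $0$ is in no marked block. The map $R$ is Borel, and we define
\[
A(x)=R(\sigma x)B(x)R(x)^{-1}.
\]

We check that $A$ is H\"older. If positions $0$ and $1$ lie in the same marked block, then $A(x)=B(x)$. It follows that $A(x)=R_1(\sigma x)B(x)R_2(x)^{-1}$. Here $R_1$ equals $R$ at first positions of marked blocks, $R_2$ equals $R$ at last positions, and both equal $\Id$ elsewhere. At the first and last positions of a block of size $n$, the matrix $B^t(x)$ is $g^{-n}$ or $g^{-n+1}$ if $n$ is even, and is $g^n$ or $g^{n-1}$ if $n$ is odd. So $R-\Id=O(e^{-cn})$ at those positions, for some $c>0$. Whether position $0$ begins or ends a marked block of size $n$ is determined by the coordinates with $\abs j\le Cn$. Hence $R_1$, $R_2$ and $A$ are H\"older.

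Suppose that $A$ has a continuous invariant section $\eta\colon\Sigma\to\GL(d,\R)/G$. Then $\zeta=R^{-1}\eta$ is $B$-invariant at every point. Let $\eta_0$ be the value of $\eta$ at $(\wa\wb)^\infty$. For a word $w$ in $\wa$ and $\wb$, consider the orbit
\[
\cdots(\wa\wb)(\wa\wb)\,w\,(\wa\wb)(\wa\wb)\cdots.
\]
The product of $B$ along $\wa\wb$ is $\Id$. So, in each tail, $\zeta$ takes the same value at the beginnings of all the words $\wa\wb$. Far out in the tail $R=\Id$, so this value is $\eta_0$ by continuity of $\eta$. Taking $w=\wa$ gives $g\eta_0=\eta_0$. Therefore $\zeta=\eta_0$ along the whole orbit, for every $w$.

Now take $w=\wa^n\wb^n$ for even $n$, and $w=\wa\wb^n\wa^n\wb$ for odd $n$. At the beginning of the second run of the marked block, $\eta$ equals $(\Id+X_n)\eta_0$. These points of $\Sigma$ converge as $n\to\infty$ through either parity. So $(\Id+X_n)\eta_0$ converges along each parity. By the choice of $X_n$, the point $(\Id+X)\eta_0$ is the same for all $X$ in the unit ball of $\mathfrak u^+$, and likewise for $\mathfrak u^-$. Taking $X=0$ shows that this point is $\eta_0$.

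Thus the stabilizer of $\eta_0$ contains the groups $\Id+\mathfrak u^+$ and $\Id+\mathfrak u^-$. These generate $\SL(d,\R)$: in a basis adapted to $V\oplus W$, every elementary matrix belongs to one of them or is a commutator of their elements. The stabilizer is conjugate to $G$, so $G\supset\SL(d,\R)$.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)\Rightarrow(3)$ in Theorem \ref{thm:classification}]
The first implication is trivial. For the second, suppose that $G$ is not tame and does not contain $\SL(d,\R)$. If some $g\in G$ is not balanced, Proposition \ref{prop:bump} contradicts (2). If $G$ is balanced, Proposition \ref{prop:runs} gives a H\"older cocycle that is measurably conjugate into $G$ and has a return map that is not balanced. That return map is not conjugate to an element of $G$, so again (2) fails.
\end{proof}

\section{Tame Groups}\label{sec:tame}

\begin{proof}[Proof of the last assertion of Theorem \ref{thm:classification}]
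If $G$ preserves a conformal structure, then $K$ is bounded on $G$. So \eqref{eqn:tame} implies that $K(M^n)$ is bounded, and $M$ is balanced.

Conversely, let $G$ be tame and algebraic. Suppose that $G$ contains a unipotent element $g\ne\Id$. By the Jacobson--Morozov theorem, there is a smooth homomorphism $\phi\colon\SL(2,\R)\to\GL(d,\R)$ that sends $\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$ to $g$. Applying $\phi$ to \eqref{eqn:identity} with $\Lambda=2$ gives
\[
\phi(P_n)\phi(M)^n\phi(Q_n)=g^{2^n}\in G.
\]
Since $\phi$ is nontrivial, $\phi(M)$ has eigenvalues $2^r$ and $2^{-r}$ for some $r\ge1$. This contradicts tameness. Hence the unipotent radical of $G$ is trivial, and $\R^d$ is a direct sum of irreducible $G$-modules. As $G$ is balanced, Lemma \ref{lem:balanced} gives a $G_1$-invariant inner product on each summand. Their orthogonal sum defines a $G$-invariant conformal structure.
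\end{proof}

For $\theta\in\R$, consider the discrete abelian group
\[
G_\theta=\left\{e^{a\theta+b}\begin{bmatrix}1&a\\0&1\end{bmatrix}:a,b\in\Z\right\}\subset\GL(2,\R).
\]

\begin{prop}
The group $G_\theta$ is tame if and only if $\theta$ is a Liouville number.
\end{prop}

\begin{proof}
Write $\|t\|$ for the distance from $t\in\R$ to $\Z$. Suppose that $\theta$ is not Liouville. Then there is $c>0$ such that every interval of large length $T$ contains an integer $a$ with $\|a\theta\|\le T^{-c}$. For rational $\theta$ this is clear. For irrational $\theta$, the largest continued fraction denominator $q\le T$ is at least a fixed positive power of $T$, and any $q$ consecutive multiples of $\theta$ are $2/q$-dense modulo $1$.

Choose integers $a_n\in[4^n,4^n+2^n]$ and $b_n$ with $a_n\theta+b_n=O(2^{-cn})$. Use the identity \eqref{eqn:identity} with $\Lambda^n$ replaced by $a_n$. Since $a_n/4^n\to1$ exponentially, the corresponding elements of $G_\theta$ have the form \eqref{eqn:tame} with $M=\diag(4,1/4)$. So $G_\theta$ is not tame.

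Conversely, suppose that
\[
P_nM^nQ_n=e^{t_n}\begin{bmatrix}1&a_n\\0&1\end{bmatrix},\qquad t_n\in a_n\theta+\Z,
\]
where $P_n$ and $Q_n$ converge exponentially and $M$ has eigenvalues $m_1,m_2$ with $\abs{m_1}>\abs{m_2}$. These eigenvalues are real. Taking determinants gives $t_n=n\phi+\phi_0+O(e^{-cn})$, where $e^{2\phi}=\abs{m_1m_2}$. Put $\lambda=m_1e^{-\phi}$, so that $\abs\lambda>1$. The matrices $m_1^{-n}P_nM^nQ_n$ have a nonzero limit, and hence so does $a_n\lambda^{-n}$.

Let $q_n=a_{n+2}-2a_{n+1}+a_n$. Then $q_n\lambda^{-n}$ has a nonzero limit. Taking second differences of $t_n$ gives, for some $C,c'>0$ and all large $n$,
\begin{equation}\label{eqn:dioph}
\|q_n\theta\|\le C\abs{q_n}^{-c'}.
\end{equation}
Fix $N$ with $c'(N-1)>1$. If $\theta$ is Liouville, there are fractions $r/q$, with $q$ arbitrarily large, such that $\delta=\abs{\theta-r/q}$ satisfies $0<\delta<q^{-N}$. Since $\abs{q_{n+1}/q_n}\to\abs\lambda$, we can choose $n$ with $c_1\le q\delta\abs{q_n}\le1/2$, where $c_1=1/(4\abs\lambda)$. The distance from $q_n\theta$ to $q^{-1}\Z$ is then $\delta\abs{q_n}$. Hence $\|q_n\theta\|\ge c_1/q$, while $\abs{q_n}\ge c_1q^{N-1}$. For large $q$ this contradicts \eqref{eqn:dioph}.
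\end{proof}

\section{Measurable Conjugacies between H\"older Cocycles}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
We have $K(A^n(x))\le K(u(\sigma^nx))K(B^n(x))K(u(x))$ almost everywhere. So $n^{-1}\log K(A^n)\to0$ in measure, and $A$ has one exponent. Let $\Gamma=\GL(d,\R)\times\GL(d,\R)$ and let $G$ be the diagonal subgroup. Then $\Gamma/G$ is identified with $\GL(d,\R)$, with the action $(g,h)\cdot v=gvh^{-1}$. Under this identification $u$ is a measurable invariant section for the cocycle $(B,A)$.

Let $\sigma^kp=p$, and choose references for this section as in Lemma \ref{lem:reference}. Then
\[
u(\sigma^{nk}z_n)A^{nk}(z_n)u(z_n)^{-1}=B^{nk}(z_n).
\]
By Lemma \ref{lem:ends}, the matrices $u(z_n)$ and $u(\sigma^{nk}z_n)$ converge in $\GL(d,\R)$. Apply Lemma \ref{lem:normal} to both $A$ and $B$. It shows that $A^k(p)^n$ and $B^k(p)^n$ differ by left and right factors that stay in a compact subset of $\GL(d,\R)$. The spectral radius formula, applied in each exterior power, shows that the eigenvalues of $A^k(p)$ and $B^k(p)$ have the same moduli. This proves (1).

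By (1) and \eqref{eqn:kalinin}, $\kappa(A)=\kappa(B)$. So the cocycle $(B,A)$ has the same value of $\kappa$ as $B$, and (2) follows from Proposition \ref{prop:holder}.

For the last assertion, carry out the construction of Proposition \ref{prop:bump} on the full $2$-shift with $g=\diag(e^\alpha,e^{-\alpha})$. Here we may take $\wa$ and $\wb$ to be the two symbols, since the construction only needs occurrences that are locally determined, do not overlap, and can be concatenated freely. The cocycle $B$ has zero exponents for the uniform Bernoulli measure, and $\kappa(B)=2\alpha$. A marked block of size $n$ contributes $O(e^{-2\alpha n})$ to $R_1$ and $R_2$, and it is detected by the coordinates with $\abs j\le2n+2$. So $A$ is $\alpha$-H\"older. It is not continuously conjugate into the diagonal group, so it is not continuously cohomologous to $B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:transfer}]
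If $G$ is balanced, a $G$-valued H\"older cocycle $B$ has $\kappa(B)=0$ by \eqref{eqn:kalinin}. In particular it has one exponent, and Theorem \ref{thm:transfer} applies with any common H\"older exponent of the two cocycles. If $g\in G$ is not balanced, take $A$ and $B$ from Proposition \ref{prop:bump}. They are not continuously cohomologous, because $B$ takes values in a closed abelian group and $d\ge2$.
\end{proof}

\begin{rem}\label{rem:constant}
Theorem \ref{thm:transfer}(1) fails without the assumption of one exponent, even for constant $B$. Let $1<\lambda<\Lambda$ and $B=\diag(\lambda,\lambda^{-1})$. In Subsection \ref{subsec:example}, replace the entry $\Lambda^{-n}$ by $(\lambda\Lambda)^{-n}$ in $P_n$ and by $(\lambda/\Lambda)^n$ in $Q_n$, and put $A(x)=B$ when $x_0=1$. Then $A$ is H\"older and
\[
P_nM^nQ_n=\begin{bmatrix}\lambda^n&\Lambda^n\\0&\lambda^{-n}\end{bmatrix}.
\]
The cocycle that $A$ induces on $\{x_0=1\}$ is upper triangular, with the same diagonal as the one induced by $B$. Its corner entry is at most exponential in the return time, so it grows subexponentially along almost every induced orbit. The usual geometric series therefore converges and gives a measurable conjugacy that removes the corner entry. A conjugacy between the induced cocycles extends along orbits, so $A$ is measurably cohomologous to $B$. However, $A(0^\infty)=M$ has different exponents from $B$.
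\end{rem}

\end{document}
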